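# Chasing a Moving Zero, the Optimal Rates of Deterministic Calibration with Many Outcomes

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a forecaster who predicts, in each of $T$ rounds, the distribution of an outcome with $d+1$ possible values. Exact calibration requires hidden randomness. Two relaxations, smooth calibration and distance to calibration, can be achieved deterministically, and hence even when Nature sees each forecast before choosing the outcome. With two outcomes, both have optimal rate $\sqrt T$.

We determine the optimal deterministic rates with more outcomes. The smooth calibration error is $\Theta(T^{1-1/d})$ for $d\ge3$, and is within a factor $\sqrt{\log T}$ of $\sqrt T$ for $d=2$. The distance to calibration is $\Theta\big(T^{1-\frac{d+1}{d(d+2)}}\big)$ for every $d\ge2$. Three outcomes already raise it to $\Theta(T^{5/8})$.

The proofs rest on the indifference point of an average of tests. A forecaster who plays this point satisfies Blackwell's condition, and Nature can force her to follow it along a space-filling route. Finally, we show that a forecaster who hides her randomness does polynomially better.

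## 1 Introduction

A forecaster is calibrated if, among the rounds in which she announces a distribution, the outcomes occur with the announced frequencies. Calibration can be approached on every sequence of outcomes [FV98], but only with randomness that Nature cannot see [Oak85].

Many forecasts are public before the outcome is decided, as when they concern the actions of players who read them. For this setting, Kakade and Foster [KF08] proposed checking forecasts against Lipschitz tests only, and showed that a deterministic forecaster can pass all such tests. Their notion underlies learning dynamics for Nash equilibria [KF08, FH18]. There the outcomes are action profiles, so there are more than two of them.

How fast can a deterministic forecaster become calibrated? With two outcomes, the answer is now known to be $\Theta(\sqrt T)$, for both the smooth error and the distance to calibration [QZ24, ACRS25, JG26]. With more outcomes, the exponents of the standard upper bounds tend to $1$. To our knowledge, no matching lower bound was known for either measure. We determine both exponents for every number of outcomes.

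Our starting point is a strategy for repeated cake cutting due to Brânzei, Hajiaghayi, Phillips, Shin and Wang [BHP+24]. Their cutter faces uncountably many possible types of opponent. She replaces them by weighted representatives and cuts where the weighted average type is indifferent. Blackwell's condition [Bla56] then holds whichever piece is chosen. A forecaster can do the same with tests in place of types.

Our main observation is that this principle also constrains the forecaster. If Nature reveals a random test gradually, its conditional mean is an average type, and the forecaster pays whenever she is away from its indifference point. With three or more outcomes, Nature can drive this point along a prescribed route, even though the average test is a martingale.

### 1.1 Model

**Outcomes and forecasts.** There are $K=d+1$ outcomes, identified with the unit vectors $e_1,\dots,e_K$. Their convex hull is the simplex $\Delta$. The norm $|\cdot|$ is Euclidean.

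**Repeated forecasting.** In each round $t=1,\dots,T$:

- the forecaster picks $p_t\in\Delta$;
- Nature picks $x_t\in\{e_1,\dots,e_K\}$.

Both see the past. In the *sequential* version, Nature also sees $p_t$ before choosing $x_t$. In the *simultaneous* version, it does not. The versions coincide for deterministic forecasters.

**Measures of error.** A *test* is a 1-Lipschitz map $f:\Delta\to\mathbb R^K$ with $|f|\le1$. The *smooth calibration error* is
$$\mathrm{smCE}=\sup_{f\text{ a test}}\ \sum_{t=1}^T\langle f(p_t),x_t-p_t\rangle .$$
A sequence $q\in\Delta^T$ is *calibrated* if $\sum_{t:q_t=v}(x_t-v)=0$ for every $v$. The *distance to calibration* is
$$\mathrm{Dist}=\min_{q\text{ calibrated}}\ \sum_{t=1}^T|p_t-q_t| .$$

### 1.2 Our Results

Asymptotic notation refers to fixed $d$ and growing $T$.

#### Smooth calibration

**Theorem 1 (Optimal smooth calibration).** *Consider the sequential version with $d\ge3$.*

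- *A deterministic forecaster has $\mathrm{smCE}=O(T^{1-1/d})$ on every trajectory.*
- *Nature can force $\mathbb E[\mathrm{smCE}]=\Omega(T^{1-1/d})$ against every forecaster, even a randomized one.*

*For $d=2$, the corresponding bounds are $O(\sqrt{T\log T})$ and $\Omega(\sqrt T)$.*

The new part is the lower bound. Its constant is of order $K^{-5/2}$, so an average error of $\varepsilon$ requires $(c/(K^{5/2}\varepsilon))^{K-1}$ rounds, for an absolute $c>0$.

#### Distance to calibration

With two outcomes, the two measures have the same rate. With more outcomes they separate. Let
$$\beta=1-\frac{d+1}{d(d+2)} .$$

**Theorem 2 (Optimal distance to calibration).** *Consider the sequential version with $d\ge2$. A deterministic forecaster has $\mathrm{Dist}=O(T^\beta)$ on every trajectory. Nature can force $\mathbb E[\mathrm{Dist}]=\Omega(T^\beta)$ against every forecaster.*

The upper bound improves on the $O(T^{d/(d+1)})$ obtained by rounding to a uniform grid. The exponent comes from counting rational points with small denominators.

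#### Hiding the forecast

**Theorem 3 (Hidden randomness helps).** *In the simultaneous version, a randomized forecaster keeps both expected errors at $O(T^{d/(d+2)})$ for $d\ge3$, and at $O(\sqrt{T\log T})$ for $d=2$.*

| Outcomes | smCE, sequential | Dist, sequential | Both, simultaneous |
|---|---|---|---|
| 2 (known) | $\Theta(\sqrt T)$ | $\Theta(\sqrt T)$ | $\Theta(\sqrt T)$ |
| 3 | $\Omega(\sqrt T)$, $O(\sqrt{T\log T})$ | $\Theta(T^{5/8})$ | $O(\sqrt{T\log T})$ |
| 4 | $\Theta(T^{2/3})$ | $\Theta(T^{11/15})$ | $O(T^{3/5})$ |
| $d+1\ge4$ | $\Theta(T^{1-1/d})$ | $\Theta(T^\beta)$ | $O(T^{d/(d+2)})$ |

#### Roadmap to the paper

Section 2 discusses earlier work, and Section 3 fixes notation. Section 4 outlines the lower bounds, Section 5 the deterministic upper bounds, and Section 6 the randomized forecaster. Their complete proofs are in Appendices A, B and C, respectively.

## 2 Related work

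**Deterministic calibration.** Fixed-point forecasters go back to [KF08] and to defensive forecasting [VTS05]. Foster and Hart [FH18, FH21] developed them for forecasts that leak to Nature. Our deterministic forecaster belongs to this family, and $1-1/d$ is the usual exponent for Lipschitz classes (see [RST15]). We include its analysis for completeness.

**Two outcomes.** The distance to calibration was introduced in [BGHN23]. Qiao and Zheng [QZ24] placed its sequential rate between $T^{1/3}$ and $\sqrt T$. A deterministic $O(\sqrt T)$ forecaster appears in [ACRS25], and Ji and Gu [JG26] proved the matching lower bound. Their bound carries over to more outcomes by testing one coordinate. It is the best earlier lower bound we know to have been stated for our problems. The loss from rounding fractional calibrated forecasts is studied for two outcomes in [QZ24, WY26].

**Other calibration measures.** Bounds for the $\ell_1$ calibration error appear in [QV21, DDF+25, DF26], for its high-dimensional version in [Pen25, FGMS25], and for multicalibration in [CLNR26]. Those lower bounds use discontinuous tests or contexts, so they do not apply here. The second-order bias of randomized rounding, which we use in Theorem 3, was exploited for swap regret in [FKO+25].

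**Fixed points.** Hazan and Kakade [HK12] showed that smooth calibration is computationally hard, by a reduction from computing equilibria. Our lower bound borrows the idea of hiding a fixed point at the end of a winding tube from Hirsch, Papadimitriou and Vavasis [HPV89]. On a grid of side $n$, a stationary fixed point can be found with $\Theta(n^{d-1})$ queries [CD08], which points to the smaller exponent $1-1/(d-1)$. Our fixed point keeps moving after it is found, and it lasts for $n^d$ rounds.

**Rational points.** Our count of calibrated values is in the style of Jarník's bound for lattice polygons [Jar1926]. The statistics of smallest denominators are studied by Marklof [Mar24]. We prove the estimates we need.

## 3 Preliminaries

Unless called absolute, the constants $c,C>0$ depend only on $d$. We assume $T\ge2$. Matrices carry the Frobenius inner product.

**Strategies.** A randomized forecaster is a deterministic strategy with a random seed. Nature's strategies below do not depend on the seed, so it suffices to analyze them against deterministic forecasters.

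**Gain and indifference.** For $w\in\mathbb R^K$ and $p\in\Delta$, Nature's *gain* is
$$G(w,p)=\max_i\langle w,e_i-p\rangle=\max_{x\in\Delta}\langle w,x-p\rangle .$$
It is nonnegative and convex in $w$. We call $p$ an *indifference point* of a map $w:\Delta\to\mathbb R^K$ if $G(w(p),p)=0$.

**Lemma 1.**

- *(a) Every continuous $w:\Delta\to\mathbb R^K$ has an indifference point.*
- *(b) For every test $f$, the function $p\mapsto G(f(p),p)$ is 3-Lipschitz.*
- *(c) $\mathrm{smCE}\le3\,\mathrm{Dist}$.*

*Proof.* For (a), take a Brouwer fixed point of $p\mapsto\mathrm{Proj}_\Delta(p+w(p))$. The optimality condition for the projection gives $\langle w(p),x-p\rangle\le0$ for all $x\in\Delta$.

Since $\Delta$ has diameter $\sqrt2$, the function $p\mapsto\langle f(p),x-p\rangle$ is $(1+\sqrt2)$-Lipschitz for each $x\in\Delta$. This gives (b). It also gives (c), because $\sum_t\langle f(q_t),x_t-q_t\rangle=0$ for calibrated $q$. ∎

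**Snake order.** The cells of an $n\times\dots\times n$ array can be listed so that consecutive cells share a facet and the list ends at a prescribed corner. To do so, traverse each layer recursively and reverse direction in alternate layers.

## 4 Nature exploiting a visible forecast

Both lower bounds come from one construction, given in full in Appendix A.

**Proposition 1.** *Let $d\ge2$. In the sequential version, Nature has strategies that ensure the following against every forecaster:*

- *(a) $\mathbb E[\mathrm{smCE}]\ge c_1K^{-5/2}T^{1-1/d}$, where $c_1>0$ is absolute;*
- *(b) $\mathbb E[\mathrm{Dist}]\ge cT^\beta$ for all sufficiently large $T$.*

*Proof sketch.* Nature draws a random test $f$ and always plays the best outcome for its current conditional mean $f_j$. Since $(f_j)$ is a martingale, the final test collects all of these gains in expectation.

We run a tube through $n^d$ cubes of side about $1/n$. Outside a single cube, $f_j$ has gain of order $1/n$. Revealing one random sign moves the exceptional cube one step forward, *whichever sign appears*. This is possible because a nonzero vector can be pushed to either side of a ray and still avoid the origin.

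For (a), Nature reveals one sign per round. A forecast outside the new exceptional cube loses $\Omega(1/n)$. A forecast inside it lies outside the previous one, so it loses as much on average, by convexity.

For (b), Nature moves more slowly. A calibrated sequence takes only $O(T^{(d+1)/(d+2)})$ distinct values, so it cannot follow a route with many more cubes than that. ∎

## 5 The forecaster enforcing calibration

The upper bounds follow from two propositions, proved in Appendix B.

**Proposition 2.** *A deterministic forecaster guarantees $\mathrm{smCE}\le CT^{1-1/d}$ for $d\ge3$, and $\mathrm{smCE}\le C\sqrt{T\log T}$ for $d=2$.*

*Proof sketch.* We represent the tests by a weighted family of trigonometric functions and bumps. The forecaster averages these in proportion to their accumulated errors and plays an indifference point of the average. The squared norm of the error vector then grows at most linearly. ∎

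**Proposition 3.** *Let $d\ge2$. On every trajectory, $\mathrm{Dist}\le C(\mathrm{smCE}+T^\beta)$.*

*Proof sketch.* A rational point with denominator $N$ can host a calibrated group of $N$ rounds. We take the point of smallest denominator in each small cube and sweep through the cubes, carrying leftover mass forward. This creates a calibrated configuration close to the forecasts. The smooth error bounds the cost of matching the actual rounds to it. ∎

Theorem 1 is Proposition 1(a) together with Proposition 2. Theorem 2 follows from Propositions 1(b), 2 and 3, since the bounds in Proposition 2 are $O(T^\beta)$.

## 6 Hiding the forecast

The complete proof of the next statement is in Appendix C.

**Restatement of Theorem 3.** *In the simultaneous version, there is a forecaster such that, against every strategy of Nature,*
$$\mathbb E[\mathrm{smCE}]+\mathbb E[\mathrm{Dist}]\le\begin{cases}CT^{d/(d+2)}&d\ge3,\\ C\sqrt{T\log T}&d=2.\end{cases}$$

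*Proof sketch.* The forecaster computes an indifference point and rounds it, without bias, to a grid of mesh $1/n$. If Nature cannot see the rounding, a Lipschitz test gains only $O(1/n^2)$ from it per round, compared with $O(1/n)$ otherwise. She can therefore use a much coarser grid. ∎

## 7 Concluding remarks

With three outcomes, a factor $\sqrt{\log T}$ remains between our bounds on the smooth error. With four or more outcomes, we do not know whether Theorem 3 is optimal. Our forecasters solve a fixed-point problem in each round, and we make no claim about their running time.

## A Appendix: Nature exploiting a visible forecast

We first derive Proposition 1 from two lemmas, and then prove the lemmas.

**Lemma 2 (The moving zero).** *Let $d,n\ge2$ and $m=n^d$. Let $\sigma_1,\dots,\sigma_{m-1}$ be independent uniform signs. There are fixed disjoint sets $U_0,\dots,U_{m-1}$ and tests $f_0,\dots,f_{m-1}$, with $f_j$ determined by $\sigma_1,\dots,\sigma_j$, such that:*

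- *(i) $\mathbb E[f_k(p)\mid\sigma_1,\dots,\sigma_j]=f_j(p)$ for all $p$ and all $j\le k$;*
- *(ii) $G(f_j(p),p)\ge\eta:=c_0K^{-5/2}/n$ for all $p\in\Delta\setminus U_j$, where $c_0>0$ is absolute.*

**Lemma 3.** *A calibrated sequence of length $T$ takes at most $M=CT^{(d+1)/(d+2)}$ distinct values.*

### A.1 Proof of Proposition 1

Fix a deterministic forecaster and a nondecreasing schedule $j(t)\in\{0,\dots,m-1\}$. In round $t$, Nature plays the outcome $x$ that maximizes $\langle f_{j(t)}(p_t),x-p_t\rangle$, breaking ties by index.

By induction, $(p_t,x_t)$ is determined by $\sigma_1,\dots,\sigma_{j(t)}$. Using $f_{m-1}$ as the test and applying (i) to each term gives
$$\mathbb E[\mathrm{smCE}]\ \ge\ \mathbb E\sum_t\langle f_{m-1}(p_t),x_t-p_t\rangle\ =\ \mathbb E\sum_tG\big(f_{j(t)}(p_t),p_t\big).\tag{1}$$

**Part (a).** Take $n=\lceil(T+1)^{1/d}\rceil\le4T^{1/d}$ and $j(t)=t$. Condition on $\sigma_1,\dots,\sigma_{t-1}$, which determine $p_t$.

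- If $p_t\notin U_t$, then $G(f_t(p_t),p_t)\ge\eta$ for both values of $\sigma_t$.
- If $p_t\in U_t$, then $p_t\notin U_{t-1}$. By (i) and convexity, the conditional mean of $G(f_t(p_t),p_t)$ is at least $G(f_{t-1}(p_t),p_t)\ge\eta$.

Hence (1) gives $\mathbb E[\mathrm{smCE}]\ge\eta T$, which proves (a).

**Part (b).** Let $n\ge2$ be the least integer with $m=n^d\ge4M$. Then $n\le CT^{1-\beta}$, and $m\le T$ for large $T$. Choose a schedule that takes each value at most $\lceil T/m\rceil\le2T/m$ times.

On a given trajectory, let $q$ be a calibrated sequence attaining $\mathrm{Dist}$. By Lemma 3, its values meet at most $M$ of the disjoint sets $U_j$. So $q_t\in U_{j(t)}$ in at most $2TM/m\le T/2$ rounds. By (ii), Lemma 1(b) and $G\ge0$,
$$\sum_tG\big(f_{j(t)}(p_t),p_t\big)\ge\sum_tG\big(f_{j(t)}(q_t),q_t\big)-3\,\mathrm{Dist}\ge\frac{\eta T}2-3\,\mathrm{Dist}.$$
Combining this with (1) and Lemma 1(c) gives $\mathbb E[\mathrm{Dist}]\ge\eta T/12\ge cT^\beta$. ∎

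### A.2 Proof of Lemma 2

Identify the hyperplane $\{v\in\mathbb R^K:\sum_iv_i=0\}$ isometrically with $\mathbb R^d$. Write its points as $w=(s,y)\in\mathbb R\times\mathbb R^{d-1}$. Let $e=(1,0)$, and let $e'$ be the first unit vector of $\mathbb R^{d-1}$. We build vector fields on $\mathbb R^d$ and rescale them at the end.

**Step 1: the tube.** Divide the box $(-6n,0)\times(-3,6n-3)^{d-1}$ into open cubes $Q_1,\dots,Q_m$ of side $6$, listed in snake order, with $Q_m=(-6,0)\times(-3,3)^{d-1}$.

The *entry* facet of $Q_i$ is the one shared with $Q_{i-1}$, and its *exit* facet is the one shared with $Q_{i+1}$. The exit of $Q_m$ is its facet in $\{s=0\}$. The entry of $Q_1$ is the facet opposite its exit.

In each cube we parametrize a piece of tube by $\lambda\in[0,1]$ and $|y|\le2$. Up to an isometry, there are two cases.

- If the entry and exit are opposite, the cube is $(0,6)\times(-3,3)^{d-1}$. Put $\Theta_i(\lambda,y)=(6\lambda,y)$.
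- If they are adjacent, the cube is $(0,6)^2\times(-3,3)^{d-2}$. Put
$$\Theta_i(\lambda,y)=\big((3+y_1)\cos\tfrac{\pi\lambda}2,\ (3+y_1)\sin\tfrac{\pi\lambda}2,\ y_2,\dots,y_{d-1}\big).$$

Both maps are bi-Lipschitz with absolute constants, and take values in $Q_i$ for $0<\lambda<1$. At $\lambda=0$ and $\lambda=1$, they are isometries onto the discs of radius $2$ centered in the entry and exit facets.

Working backward from $i=m$, we precompose with orthogonal maps of $y$ so that $\Theta_m(1,y)=(0,y)$ and $\Theta_i(1,y)=\Theta_{i+1}(0,y)$. The pieces join into an embedded tube $\Theta(u,y)$, where $u=i-1+\lambda\in[0,m]$.

**Step 2: the random field.** Set $\sigma_m=0$. For $u\in[0,1]$, let $a(u)=0$ and $b(u)=6\sigma_1$. For $u=i-1+\lambda$ with $i\ge2$, let
$$a(u)=-12\lambda(1-\lambda)\,\sigma_{i-1}\sigma_i,\qquad b(u)=6\big((1-\lambda)\sigma_{i-1}+\lambda\sigma_i\big).$$
These functions are Lipschitz, with $|a|\le3$, $|b|\le6$ and $a(m)=b(m)=0$.

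Let $\chi=\chi(y)=\min\{1,(2-|y|)_+\}$. On the tube, define
$$\Phi(\Theta(u,y))=(1-\zeta)\,e+\zeta\,\big(a(u)-1,\ b(u)e'-y\big),\qquad\zeta=\chi\min\{u,1\}.\tag{2}$$
On the rest of the half-space $\{s\le0\}$, put $\Phi=e$. For $s\ge0$, put $\tau=\min\{s,1\}$ and $\hat y=y/\max\{1,|y|\}$, and define
$$\Phi(s,y)=(1-\tau)\,(1-2\chi,\ -\chi y)+\tau\,(-1,\ -\hat y).\tag{3}$$

Formula (2) equals $e$ when $|y|=2$ or $u=0$, and it agrees with (3) on the disc $u=m$. Elsewhere on $\{s=0\}$, formula (3) equals $e$. So $\Phi$ is continuous. It is Lipschitz with an absolute constant on each of finitely many closed pieces covering $\mathbb R^d$, and therefore on all of $\mathbb R^d$.

Let $\Phi_j$ be the field obtained by replacing $\sigma_i$ with $0$ for all $i>j$. It satisfies the same Lipschitz bound. Since $\Phi$ is affine in each sign separately, $\Phi_j=\mathbb E[\Phi\mid\sigma_1,\dots,\sigma_j]$.

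**Step 3: $|\Phi_j|\ge1/6$ outside $Q_{j+1}$.** Off the tube in $\{s\le0\}$, we have $|\Phi_j|=1$. Three regions remain.

*The half-space $s\ge0$.* If $|y|\le1$, the first coordinate of (3) is $-1$. Otherwise let $\xi=\tau+(1-\tau)\chi$. The first coordinate is $1-2\xi$, and the remaining coordinates have norm at least $\xi$. So $|\Phi_j|\ge\max\{|1-2\xi|,\xi\}\ge1/3$.

*The tube in $Q_i$, for $i\ge j+2$.* Here $a=b=0$ and $\zeta=\chi$. So (2) is the expression (3) with $\tau=0$, and again $|\Phi_j|\ge1/3$.

*The tube in $Q_i$, for $i\le j$.* All signs used in this cube equal $\pm1$. We claim that $a(u)\ge2$ or $|b(u)|\ge3$.

If $i=1$ or $\sigma_{i-1}=\sigma_i$, then $|b|=6$. Otherwise $a=12\lambda(1-\lambda)$ and $|b|=6|1-2\lambda|$. Then $a\ge9/4$ for $\lambda\in[1/4,3/4]$, and $|b|\ge3$ for all other $\lambda$. This proves the claim.

- If $a\ge2$, the first coordinate of (2) is at least $1$.
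- If $|b|\ge3$, the first coordinate is at least $1-5\zeta$, and the remaining coordinates have norm at least $\zeta(|b|-|y|)\ge\zeta$. Hence $|\Phi_j|\ge\max\{1-5\zeta,\zeta\}\ge1/6$.

The bound extends to the boundary of $Q_{j+1}$ by continuity.

**Step 4: turning the field inward.** Let $R=6n\sqrt d$, so that the box lies in the ball of radius $R$. We claim that $\langle\Phi_j(w),w\rangle\le0$ whenever $|w|\ge R$.

- For $s\le0$, the inner product equals $s$.
- For $s\ge1$, it equals $-s-\langle\hat y,y\rangle$.
- For $0\le s\le1$, we have $|y|\ge3$, and it equals $s(1-2s-|y|)$.

All three are nonpositive. Define
$$\Phi_j^*(w)=\Phi_j(w)-\min\{1,(|w|-R)_+\}\,\frac w{|w|}.$$
The claim gives $|\Phi_j^*|\ge|\Phi_j|$ everywhere. It also gives $\langle\Phi_j^*(w),-w\rangle\ge|w|$ for $|w|\ge R+1$. There is an absolute constant $L$ such that every $\Phi^*_j$ is $L$-Lipschitz and bounded by $L$.

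**Step 5: rescaling.** Let $o$ be the center of $\Delta$, and set
$$h=\frac1{2K(R+1)},\qquad f_j(p)=\frac hL\,\Phi_j^*\Big(\frac{p-o}h\Big),\qquad U_j=o+hQ_{j+1}.$$
Each $f_j$ is a test, the sets $U_j$ are disjoint, and (i) follows from Step 2.

For (ii), let $p\notin U_j$. Within its affine hull, $\Delta$ contains the ball of radius $1/K$ about $o$.

- If $|p-o|\le1/(2K)$, then $\Delta$ contains the ball of radius $1/(2K)$ about $p$. By Steps 3 and 4, $G(f_j(p),p)\ge|f_j(p)|/(2K)\ge h/(12KL)$.
- Otherwise $|p-o|/h\ge R+1$. By Step 4, $G(f_j(p),p)\ge\langle f_j(p),o-p\rangle\ge(h/L)|p-o|\ge h/(2KL)$.

Finally, $h/(12KL)\ge c_0K^{-5/2}/n$ for an absolute $c_0>0$. ∎

### A.3 Proof of Lemma 3

If a calibrated sequence uses the value $v$ exactly $k\ge1$ times, then $kv$ is a sum of outcomes, so $kv\in\mathbb Z^K$. For each $k$, at most $(k+1)^d$ points of $\Delta$ have this property.

Let $S=\lceil T^{1/(d+2)}\rceil$. At most $S(S+1)^d$ values are used $S$ times or fewer. At most $T/S$ values are used more often. Both quantities are $O(T^{(d+1)/(d+2)})$. ∎

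## B Appendix: The forecaster enforcing calibration

### B.1 Smooth calibration

For $n\ge2$, let $\Delta_n=\Delta\cap n^{-1}\mathbb Z^K$. Put $\kappa_n=n^{d-2}$ if $d\ge3$, and $\kappa_n=\log n$ if $d=2$.

**Lemma 4 (Representatives for the tests).** *There is a continuous map $\psi$ from $\Delta$ to a finite-dimensional Euclidean space, with $|\psi|^2\le C\kappa_n$, that has the following property. For every test $f$ there is a matrix $A$ with $\|A\|\le C$ such that $|f-A\psi|\le C/n$ on $\Delta$ and $f=A\psi$ on $\Delta_n$.*

*Proof.* It suffices to treat one coordinate $g$ of $f$. Use the first $d$ coordinates $z$ of $p$ to regard $\Delta$ as a subset of the torus $(\mathbb R/4\mathbb Z)^d$. Extend $g$ to a $C$-Lipschitz function on the torus with $|g|\le1$.

Convolve $g$ with a product of Jackson kernels of degree at most $n$. This kernel is a probability density with first absolute moment $O(1/n)$. We obtain a trigonometric polynomial $g_n$ with $|g-g_n|\le C/n$, $|g_n|\le1$ and $|\nabla g_n|\le C$. By Parseval's identity,
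$$\sum_k(1+|k|^2)\,|\hat g_n(k)|^2\le C .$$

The first coordinates of $\psi$ are
$$\frac{\cos(\pi\langle k,z\rangle/2)}{\sqrt{1+|k|^2}},\qquad\frac{\sin(\pi\langle k,z\rangle/2)}{\sqrt{1+|k|^2}}\qquad(k\in\mathbb Z^d,\ |k|_\infty\le n).$$
Their squares sum to at most $C\kappa_n$. The polynomial $g_n$ is a combination of them with a coefficient vector of norm at most $C$.

The remaining coordinates are $n^{d/2-1}(1-2n|p-v|)_+$, for $v\in\Delta_n$. They have disjoint supports, so they add at most $n^{d-2}\le C\kappa_n$ to $|\psi|^2$. Give them the coefficients $n^{1-d/2}(g-g_n)(v)$, whose squares sum to at most $C(n+1)^dn^{-d}\le C$. This makes the approximation exact on $\Delta_n$ and changes it by at most $C/n$ elsewhere. ∎

**Proof of Proposition 2.** Let $n=\lceil T^{1/d}\rceil$ and
$$M_t=\sum_{r\le t}(x_r-p_r)\,\psi(p_r)^\top .$$
The map $w_t(p)=M_{t-1}\psi(p)$ is the weighted average type. The forecaster plays an indifference point $p_t$ of $w_t$, which exists by Lemma 1(a). For every outcome,
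$$\|M_t\|^2=\|M_{t-1}\|^2+2\langle w_t(p_t),x_t-p_t\rangle+|x_t-p_t|^2|\psi(p_t)|^2\le\|M_{t-1}\|^2+C\kappa_n .$$
Thus $\|M_T\|\le C\sqrt{T\kappa_n}$. For any test $f$, Lemma 4 gives
$$\sum_t\langle f(p_t),x_t-p_t\rangle\le\langle A,M_T\rangle+\frac{CT}n\le C\sqrt{T\kappa_n}+\frac{CT}n .$$
Substituting the value of $n$ finishes the proof. ∎

### B.2 Distance to calibration

Define $\pi:[0,1]^d\to\Delta$ by sorting the coordinates and listing the $d+1$ gaps they leave in $[0,1]$. This map is onto and 2-Lipschitz. If $Nz\in\mathbb Z^d$ for a positive integer $N$, then $N\pi(z)\in\mathbb Z^K$.

**Lemma 5 (Rounding).** *Let $v_1,\dots,v_J\in\Delta$ satisfy $|v_{j+1}-v_j|\le\delta$ and $N_jv_j\in\mathbb Z^K$, for positive integers $N_j$. Assign to each round $t$ an index $j(t)$, and put*
$$E=\sum_t|p_t-v_{j(t)}|+\delta\sum_jN_j+N_J .$$
*Then $\mathrm{Dist}\le\sqrt2K(\mathrm{smCE}+2E)$.*

**Lemma 6 (Small denominators).** *Divide $[0,1]^d$ into $n^d$ closed cubes of side $1/n$. Let $N_j$ be the least positive integer such that cube $j$ contains a point of $N_j^{-1}\mathbb Z^d$. Then $N_j\le n$ and $\sum_jN_j\le Cn^{d+d/(d+1)}$.*

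**Proof of Proposition 3.** Let $n=\lceil T^{1-\beta}\rceil$, so that $n^{d+d/(d+1)}\le CT$. List the cubes of Lemma 6 in snake order. Choose a point $z_j\in N_j^{-1}\mathbb Z^d$ in cube $j$, and put $v_j=\pi(z_j)$. Assign round $t$ to a cube that contains a preimage of $p_t$.

Then $|p_t-v_{j(t)}|\le C/n$, and we may take $\delta=C/n$. By Lemma 6,
$$E\le C\Big(\frac Tn+\frac{n^{d+d/(d+1)}}n+n\Big)\le CT^\beta ,$$
where we used $1-\beta\le3/8$. Lemma 5 completes the proof. ∎

**Proof of Lemma 5.** For a signed measure $\nu$ on $\Delta$, let $\|\nu\|_*$ be the supremum of $\int g\,d\nu$ over 1-Lipschitz $g:\Delta\to[-1,1]$.

*A calibrated configuration.* Move one unit of mass from each $p_t$ to $v_{j(t)}$. Then sweep through $j=1,\dots,J$. Leave at $v_j$ the largest available multiple $\mu_j$ of $N_j$. Pass the remainder, which is less than $N_j$, to $v_{j+1}$, or discard it if $j=J$. The measures $\rho=\sum_t\delta_{p_t}$ and $\rho'=\sum_j\mu_j\delta_{v_j}$ then satisfy $\|\rho-\rho'\|_*\le E$.

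At $v_j$, create $\mu_jv_{j,i}$ *slots* of type $i$. This number is an integer. If each slot is labeled with its outcome $e_i$, the vectors $e_i-v_j$ over all slots at index $j$ sum to zero.

*Matching rounds to slots.* Let $\nu_i=\sum_{t:x_t=e_i}\delta_{p_t}$, and let $\nu_i'$ count the slots of type $i$. For $g$ as above, $ge_i$ is a test, and $p\mapsto p_ig(p)$ is 2-Lipschitz and bounded by $1$. Hence
$$\int g\,d(\nu_i-\nu_i')=\sum_tg(p_t)(x_{t,i}-p_{t,i})+\int p_i\,g(p)\,d(\rho-\rho')\le\mathrm{smCE}+2E .$$

Adjoin a point $*$ at distance $1$ from every point of $\Delta$. This gives a metric space, since $\Delta$ has diameter at most $2$. Pad $\nu_i$ and $\nu_i'$ with copies of $*$ until their masses are equal. By Kantorovich–Rubinstein duality and the integrality of the assignment problem, there is a bijection between their atoms with total cost $\|\nu_i-\nu'_i\|_*$.

We thus obtain a partial matching of the rounds with outcome $e_i$ to the slots of type $i$. Its total length, plus the number of unmatched rounds and unmatched slots, is at most $\mathrm{smCE}+2E$.

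*The calibrated sequence.* Let $I_j$ be the set of rounds matched to slots at index $j$. For $t\in I_j$, let $q_t$ be the mean outcome over $I_j$. For an unmatched round, let $q_t=x_t$. Then $q$ is calibrated. Moreover,
$$\sum_{t\in I_j}|q_t-v_j|=\Big|\sum_{t\in I_j}(x_t-v_j)\Big|\le\sqrt2\cdot\#\{\text{unmatched slots at index }j\}.$$
Each unmatched round contributes at most $\sqrt2$ to $\sum_t|p_t-q_t|$. The triangle inequality and a sum over the $K$ types give the claim. ∎

**Proof of Lemma 6.** The corners of the cubes show that $N_j\le n$.

We use the flatness theorem [Khi48]. It provides $W=W(d)$ with the following property. For every convex body in $\mathbb R^{d+1}$ that contains no integer point, some nonzero integer linear form varies by at most $W$ on that body.

Let $Q>W+1$ be an integer, and suppose $N_j>Q$. Then the convex body
$$\{(r,rz):1\le r\le Q,\ z\in\text{cube }j\}$$
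contains no integer point. Let $(k_0,k)\in\mathbb Z\times\mathbb Z^d$ be the form given by the theorem. Varying $r$, and then varying $z$ at $r=Q$, gives
$$|k_0+\langle k,z\rangle|\le\frac W{Q-1}\ \ \text{on cube }j,\qquad|k|_\infty\le\frac{Wn}Q .$$
The first inequality forces $k\ne0$.

There are at most $(3Wn/Q)^d$ such vectors $k$. For each of them, the set of $z\in[0,1]^d$ with $\langle k,z\rangle$ within $W/(Q-1)$ of an integer has volume at most $2W/(Q-1)$. Every cube with $N_j>Q$ lies in one of these sets and has volume $n^{-d}$. Therefore
$$\#\{j:N_j>Q\}\le Cn^{2d}Q^{-d-1}.$$
With $S=\lceil W+2+n^{d/(d+1)}\rceil$, we conclude that
$$\sum_jN_j=\sum_{Q\ge0}\#\{j:N_j>Q\}\le Sn^d+Cn^{2d}S^{-d}\le Cn^{d+d/(d+1)}.\qquad∎$$

## C Appendix: Hiding the forecast

**Proof of Theorem 3.** Let $n=\lceil T^{1/(d+2)}\rceil$, and take $\psi$ from Lemma 4.

*Unbiased rounding.* For $z\in\Delta$ and $U$ uniform on $[0,1)$, let $P(z)\in\Delta_n$ be the point whose partial sums are
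$$\frac{\lfloor n(z_1+\dots+z_i)+U\rfloor}n\qquad(i=1,\dots,K).$$
Then $\mathbb EP(z)=z$ and $|P(z)-z|\le C/n$. Define
$$\bar\psi(z)=\mathbb E\,\psi(P(z)),\qquad B(z)=\mathbb E\big[(z-P(z))\,\psi(P(z))^\top\big].$$
The map $\bar\psi$ is continuous by dominated convergence. Indeed, for each fixed $z$, the rounding is locally constant at $z$ for all but finitely many $U$.

*The strategy.* Start with $M_0=0$. In round $t$, choose an indifference point $z_t$ of $z\mapsto M_{t-1}\bar\psi(z)$. Forecast $p_t=P(z_t)$, using a fresh $U$. Then update
$$M_t=M_{t-1}+(x_t-p_t)\,\psi(p_t)^\top-B(z_t).$$

*The smooth error.* Nature chooses $x_t$ without seeing $U$. Given the past and $x_t$, the increment $M_t-M_{t-1}$ therefore has mean $(x_t-z_t)\bar\psi(z_t)^\top$. By the choice of $z_t$, this mean has nonpositive inner product with $M_{t-1}$. The increment has squared norm at most $C\kappa_n$, so $\mathbb E\|M_T\|^2\le CT\kappa_n$.

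Let $f$ be a test and $A$ its matrix from Lemma 4. Since $f=A\psi$ on $\Delta_n$,
$$\sum_t\langle f(p_t),x_t-p_t\rangle=\langle A,M_T\rangle+\sum_t\langle A,B(z_t)\rangle .$$
Unbiasedness and the Lipschitz property give
$$\langle A,B(z)\rangle=\mathbb E\,\langle f(P(z))-f(z),\,z-P(z)\rangle\le C/n^2 .$$
Taking the supremum over $f$, and then expectations, yields
$$\mathbb E[\mathrm{smCE}]\le C\sqrt{T\kappa_n}+CT/n^2 .$$
This is $O(T^{d/(d+2)})$ for $d\ge3$, and $O(\sqrt{T\log T})$ for $d=2$.

*The distance.* List the points of $\{0,1/n,\dots,1\}^d$ in snake order, and let $v_j$ be their images under $\pi$. Every forecast equals some $v_j$. Apply Lemma 5 with $N_j=n$ and $\delta=2/n$. Then
$$E\le2(n+1)^d+n\le CT^{d/(d+2)} ,$$
so $\mathbb E[\mathrm{Dist}]$ satisfies the same bound as $\mathbb E[\mathrm{smCE}]$. ∎
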